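# Selectron Signals in Electron-Photon Collisions up to 99% of the Collider Energy

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

Searches for $e^-\gamma\to\tilde e^-_R\tilde\chi^0_1\to e^-\tilde\chi^0_1\tilde\chi^0_1$ have been designed for lasers kept below the pair creation threshold. This confines the selectron and neutralino masses to $M+m<0.91\sqrt s$, where $\sqrt s$ is the $ee$ energy. We show that the single electron signal remains observable almost up to $\sqrt s$ if the laser operates far above that threshold. We bound the photon yield including pair creation losses, and we bound the complete tree level background $e^-\gamma\to e^-\nu\bar\nu$ without a narrow width approximation. Consider a bino-like neutralino with $1/3\le m/M\le3/4$, 90% polarized electrons, a collimated photon beam and $\sqrt s=0.7$–$3$ TeV. At lowest order, a geometric luminosity of $0.63\ {\rm ab}^{-1}\times s/{\rm TeV}^2$ then suffices for a $5\sigma$ discovery everywhere between $M+m=0.91\sqrt s$ and $0.99\sqrt s$. About three times as much reaches $0.995\sqrt s$. For $m/M\le1/2$ the same holds down to $\sqrt s=500$ GeV.

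## 1. Introduction

If supersymmetry is realized near the TeV scale, its colourless states may be the lightest and also the hardest to find. The partner $\tilde e_R$ of the right-handed electron has a particularly small cross section at hadron colliders. A linear collider produces it cleanly, but pair production stops at $M=\sqrt s/2$.

Cuypers, van Oldenborgh and Rückl [1] showed that the $e^-\gamma$ mode goes further, because the selectron can be produced singly with the lightest neutralino. They computed the luminosity needed to see the decay electron above the $eZ$ and $W\nu$ backgrounds. Choudhury and Cuypers [2] improved the analysis greatly with polarization, collimation and kinematical cuts, keeping the resonant parts of the background. Polarized rates were further studied in Ref. [3], and a realistic simulation was made in Ref. [4].

All these studies keep the laser parameter $x=4E\omega_0/m_e^2$ at about 4.8 or below, where $E$ and $\omega_0$ are the beam and laser photon energies. The hard photons are then not absorbed in the laser [5], but they carry at most 82.8% of $E$. In terms of

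$$\delta=1-\frac{(M+m)^2}{s},\tag{1.1}$$

on-shell production is impossible for $\delta\lesssim0.172$, whatever the luminosity. Bremsstrahlung photons [1,6] do reach this region, but there are very few of them.

Beams with larger $x$ have been studied by Telnov [7] and by Ginzburg and Kotkin [8]. Barklow et al. [9] proposed an X-ray laser collider with $x=1000$, and such beams now enter studies of 10 TeV machines [10]. That they raise the photon energy is elementary. Whether a discovery remains possible is less clear, since most of the beam is lost and the cross section vanishes at threshold. We know of no study of this question for selectrons.

In this paper we show that the region $0.01\le\delta\le0.172$ can be covered with one laser setting. The result is an explicit upper bound on the discovery luminosity, valid over a continuous range of masses and energies. Its main ingredient is a pointwise bound on the full background. No simulation is used.

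## 2. The Photon Beam

Let $\mathcal L$ be the integrated geometric $ee$ luminosity. Let $P_\pm(y)\,dy$ be the number of colliding photons per beam electron with energy $yE$ and helicity $\pm1$. The beam will enter only through

$$N=\int(P_++P_-)\,dy,\qquad K(\delta)=\int_{1-\delta}^1P_+(y)\sqrt{1-\frac{1-y}{\delta}}\;dy.\tag{2.1}$$

Following Ref. [9], we take $x=1000$ and give the laser the same helicity as the electrons, which suppresses photon absorption. For $E=500$ GeV this means $\omega_0=130$ eV. Both electron beams are 95% right-handed. Nonlinear effects in the laser are neglected.

As in Ref. [2], we assume that the spent beam is removed, and that soft photons miss the opposing bunch because of their larger emission angle. We model this, as was done there, by a sharp cut:

$$P_\pm(y)=0\quad\text{for } y<0.9.\tag{2.2}$$

The cut corresponds to an angle $10.5\,m_e/E$. For the 500 nm spot of Ref. [2] and $E=500$ GeV, it requires a conversion distance of 2.3 cm.

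We measure cross sections with laser photons in units of $2\pi r_e^2/x$, and put $t=1-y$ and $r=y/(xt)\le1$. The polarized Compton formulas [5,8] give, for a right-handed electron and the two final photon helicities,

$$f_+=2(1-r)\Big(\frac1t-2r+rt\Big),\qquad f_-=2r^2t.\tag{2.3}$$

For a left-handed electron the summed spectrum is $2r/t+2(1-r)t-4r(1-r)$.

The loss rates are given in Ref. [8]. A right-handed beam electron has a total Compton cross section of 11.82. Its cross section for $e\gamma\to ee^+e^-$ is $(14\alpha_0x/9\pi)(\ln x-109/42)=15.6$, with $\alpha_0=1/137$. We count it as lost after either process, at the rate $\Sigma_e=27.5$. A right-handed photon with $y\ge0.9$ is absorbed with a cross section below

$$\frac4y\Big(1+\frac{2\ln xy}{xy}\Big)<\Sigma_\gamma=4.52 .$$

We choose a laser column density $\tau=0.04$ in the inverse unit, which is a Compton optical depth of 0.47. Keeping only photons from the first interaction of a right-handed electron gives

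$$P_+\ge0.95f_+\,\frac{e^{-\Sigma_\gamma\tau}-e^{-\Sigma_e\tau}}{\Sigma_e-\Sigma_\gamma}\ge0.0207f_+\qquad(y\ge0.9).\tag{2.4}$$

For $t\ge1/x$ one has $f_+\ge(2/t)(1-2/x)(1-1/xt)$. Integration then yields, for $1/x<\delta\le0.1$,

$$K(\delta)\ge0.0413\Big[\Big(1+\frac1{2x\delta}\Big)\ln\frac{1+j}{1-j}-3j\Big],\qquad j=\sqrt{1-\frac1{x\delta}}.\tag{2.5}$$

Since $K$ increases with $\delta$, the value at 0.1 is also a lower bound for larger $\delta$.

An upper bound on $N$ must include rescattering. By energy conservation, the cascade of one beam electron never contains more than one particle above $0.9E$. A lepton of energy $\zeta E$, with $\zeta\ge0.9$, sees the laser parameter $x'=\zeta x$.

If the lepton is right-handed, its spectrum is at most $2(1-r)/t+2t$. Here $1-r=(1+1/x')(1-t_0/t)$ and $t_0=1/(1+x')$. The integral over $t_0<t<0.1$ is at most

$$2\Big(1+\frac1{x'}\Big)\Big(\ln100.1-1+\frac1{100.1}\Big)+0.01<7.26 .$$

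If it is left-handed, the spectrum is at most $2r/t+2t$ and the integral is below 2.02. Allowing for the factor $1/\zeta$ in the unit, a photon passing (2.2) is emitted at a rate below 8.1. Hence

$$N\le1-e^{-8.1\tau}<0.28.\tag{2.6}$$

## 3. Signal and Backgrounds

The neutralino is stable and invisible, and the selectron is treated as narrow. We write the $e\tilde e_R\tilde\chi^0_1$ coupling as $\sqrt2\,eG$ and assume

$$|G|^2\,{\rm BR}(\tilde e_R\to e\tilde\chi^0_1)\ge1.25 .$$

A pure bino has $|G|^2=1/c_w^2=1.30$. We use $\alpha_0$ for the incoming photon and $\alpha=1/128$ elsewhere. The other inputs are $s_w^2=0.231$, $m_Z=91.2$ GeV, $m_W=80.4$ GeV and $\gamma=\Gamma_W/m_W=0.026$. Cross sections scale with

$$\sigma_0=\pi\alpha_0\alpha/s=69.76\ {\rm fb}\times{\rm TeV}^2/s .$$

We consider $0<\delta\le0.172$ and

$$\begin{aligned}&0.7\le\sqrt s/{\rm TeV}\le3,&&\tfrac13\le m/M\le\tfrac34,\\ \text{or}\quad&0.5\le\sqrt s/{\rm TeV}<0.7,&&\tfrac13\le m/M\le\tfrac12 .\end{aligned}\tag{3.1}$$

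All these points lie beyond the pair production limit.

Let $p$, $k$ and $q$ be the momenta of the incoming electron, the photon and the final electron, and let $\hat s=ys$. Define

$$a=\frac{2k\cdot q}{\hat s},\qquad w=\frac{2p\cdot q}{\hat s},\qquad v=a+w,\qquad\omega=\frac wv .$$

In the $e\gamma$ rest frame the final electron has energy $v\sqrt{\hat s}/2$ and polar angle $\theta^*$, with $\sin^2(\theta^*/2)=\omega$. Its laboratory energy $VE$ and its angle $\theta$ to the electron beam obey

$$V=a+yw,\qquad\tan^2(\theta/2)=yw/a.\tag{3.2}$$

For a selectron of momentum $\ell$, put $z=2k\cdot\ell/\hat s$. This variable is linear in the cosine of the production angle. It runs between the roots $z_\pm(y)$ of $M^2/z+m^2/(1-z)=\hat s$. We drop the argument when $y=1$. With $\nu=(M-m)/(M+m)\le1/2$,

$$z_\pm=\frac{1+(1-\delta)\nu\pm d}2,\qquad d=\sqrt{\delta\,[1-(1-\delta)\nu^2]},\qquad z_+z_-=\frac{M^2}s.\tag{3.3}$$

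We select events with a single electron in the region

$$V_-\le V\le V_+,\qquad15^\circ<\theta<60^\circ,\qquad V_\pm=(1-m^2/M^2)\,z_\pm.\tag{3.4}$$

The energy window is the usual endpoint cut [2]. The cone covers a fraction $\Omega=(\cos15^\circ-\cos60^\circ)/2=0.23296$ of the sphere.

We first bound the signal. For a right-handed electron and photon helicity $\pm1$, the cross sections of Ref. [3] can be written as $d\sigma/dz=4|G|^2\sigma_0F_\pm/y$, where

$$F_+=\frac{z(\hat sm^2-\Delta^2)+\Delta M^2}{z^2\hat s^2},\qquad F_++F_-=1-z-\frac{2\Delta\,\ell_\perp^2}{z^2\hat s^2}.\tag{3.5}$$

Here $\Delta=M^2-m^2$ and $\ell_\perp^2=\hat s\,(z_+(y)-z)(z-z_-(y))$.

The function $F_+$ is non-negative and has the form $A/z+B/z^2$ with $B>0$, so it decreases with $z$. Its minimum is $1-z_+(y)$, which is at least $1-z_+$. The decay replaces the selectron's angular distribution by a weighted average of it over the sphere, and averaging preserves a lower bound. Therefore

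$$\frac{d\sigma}{d\omega}\ge\frac{4|G|^2\,{\rm BR}\,\sigma_0}{y}\,(1-z_+)\,[z_+(y)-z_-(y)].\tag{3.6}$$

Three observations allow us to fold this with the beam.

- **No signal is lost in the energy window.** The decay gives $v$ between $(1-m^2/M^2)z_\pm(y)$, and $yv\le V\le v$. Moreover $z_+(y)\le z_+$, and so $yz_-(y)=M^2/(sz_+(y))\ge z_-$.
- **The cone covers an $\omega$ interval of length at least $\Omega$.** If $\kappa_{1,2}$ are the limits on $\tan^2(\theta/2)$, the length is $y(\kappa_2-\kappa_1)/[(y+\kappa_1)(y+\kappa_2)]$. This decreases with $y$ on $[0.9,1]$.
- **The phase space factor is at least $d\sqrt{1-(1-y)/\delta}$.** With $y_1=(M-m)^2/s\le1/4$, we have $[z_+(y)-z_-(y)]/y=\sqrt{(y-1+\delta)(y-y_1)}/y^2$. The claim follows from $(y-y_1)/(1-y_1)\ge(4y-1)/3\ge y^4$.

Including the 95% right-handed fraction of the target beam, the selected signal satisfies

$$\sigma_S\ge77\ {\rm fb}\times\frac{{\rm TeV}^2}s\,(1-z_+)\,d\,K.\tag{3.7}$$

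We now turn to the background $e^-(p)\gamma(k)\to e^-(q)\nu(n)\bar\nu(\bar n)$. Its five tree diagrams are known from the crossed reaction [11]. We need them in a form suited to inequalities.

Set $\hat s=1$ and label the outgoing momenta $q,-p,n,\bar n,-k$ by $1,\dots,5$. Let $s_{ij}=\langle ij\rangle[ji]$ and $D_{ij}=s_{ij}-\epsilon(1-i\gamma)$, with $\epsilon=m_W^2/\hat s$. Using the same complex mass in both $W$ propagators preserves electromagnetic gauge invariance.

Take a left-handed electron and a left-handed incoming photon, and choose $q$ as the photon's reference momentum. The diagrams with the photon attached to the final electron then vanish. Up to a phase, the remaining ones give

$$\mathcal M=\sqrt2\,eg^2\frac{\langle13\rangle^2}{\langle15\rangle\langle25\rangle}\,(\mathcal A_W+\mathcal A_Z),$$

$$\mathcal A_W=\frac{[34]}{D_{14}}+\frac{\langle25\rangle[45][23]}{D_{14}D_{23}},\qquad\mathcal A_Z=\frac{g_L}{c_w^2}\,\frac{[34]}{s_{34}-\epsilon_Z(1-i\Gamma_Z/m_Z)}.\tag{3.8}$$

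Here $g_L=s_w^2-1/2$ and $\epsilon_Z=m_Z^2/\hat s$. The second term of $\mathcal A_W$ comes from the $WW\gamma$ vertex, and $\mathcal A_W$ contributes only for $\nu_e$.

The other photon helicity follows by exchanging $1\leftrightarrow2$, $3\leftrightarrow4$ and the two kinds of bracket. For a right-handed electron only $\mathcal A_Z$ survives, with $1\leftrightarrow2$ and $g_L\to g_R=s_w^2$.

Integration over the neutrinos gives

$$d\sigma=\frac{\sigma_0}y\,b\;da\,dw,\qquad b=\frac ca\sum_{\rm flavours}\big\langle h^2|\mathcal A_W+\mathcal A_Z|^2\big\rangle,\qquad c=\frac\alpha{2\pi s_w^4}<0.0234.\tag{3.9}$$

The average is over directions in the $\nu\bar\nu$ rest frame. For a left-handed electron, $h=2q\cdot n$ or $2p\cdot\bar n$, according to the photon helicity. For a right-handed one, $n$ and $\bar n$ are exchanged. As a check, the $W$ and $Z$ poles of (3.9) integrate to the total cross sections of Ref. [1].

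We next find the range of the variables in the selected region. By (3.3), $z_+$ rises and $z_-$ falls with $\delta$. Both rise with $\nu$, since $\delta\nu/d\le\sqrt{\delta/3}$ implies

$$\frac{\partial z_+}{\partial\nu}=\frac{1-\delta}2\Big(1-\frac{\delta\nu}d\Big)>0.31.\tag{3.10}$$

Evaluation at the corners of (3.1) gives $V_+<0.7927$ and $V_->0.154$, with $V_->0.33$ when $m/M\le1/2$. Equations (2.2) and (3.2) give $V\le v\le37V/36$. Hence

$$0.15\le v\le0.815,\quad\omega\le\tfrac{10}{37},\quad7.1\times10^{-4}\le\epsilon\le\frac v{10},\quad\epsilon_Z\le0.037.\tag{3.11}$$

**On the domain (3.11), for either photon helicity, $v^2b\le0.02$ for right-handed electrons and $v^2b\le4$ for left-handed electrons.**

For right-handed electrons put $Q^2=s_{34}=1-v$. Then $3\langle h^2\rangle$ equals $v^2$ or $(1-w)^2$, and is at most 1. Summing three flavours gives

$$v^2b_R\le\frac\alpha{2\pi c_w^4}\,\frac v{1-\omega}\,\frac{Q^2}{(Q^2-\epsilon_Z)^2}\le0.00211\times1.118\times8.45<0.02.\tag{3.12}$$

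For left-handed electrons we separate the two $W$ propagators by partial fractions, as is customary in radiative $W$ processes [12]. Momentum conservation turns (3.8) into

$$\mathcal A_W=\frac1{s_{23}-s_{14}}\left(\frac{[14][35]\langle51\rangle}{D_{14}}-\frac{\langle25\rangle[45][23]}{D_{23}}\right).\tag{3.13}$$

The factor $[35]$ is the radiation zero [13].

Put $\xi=2p\cdot n$, $u=2q\cdot\bar n/v$ and $\rho=\xi+uv$. Then $2k\cdot n=1-\rho$ and $2k\cdot\bar n=\rho-a$. Under the average, $\xi$, $u$ and $\rho$ are each uniformly distributed, on $[0,1-w]$, $[0,1]$ and $[a,1]$ respectively.

The moduli of the two terms in (3.13) are the same for both photon helicities. Minkowski's inequality therefore bounds the pure $W$ contribution to $v^2b$ by $(\sqrt{R_1}+\sqrt{R_2})^2$, where

$$R_1=\frac{cv^2}a\Big\langle\frac{h^2\,\xi\,(\rho-a)}{\rho^2(\xi+\epsilon)^2}\Big\rangle,\qquad R_2=cv\Big\langle h^2\,\frac{1-\rho}{\rho^2}\,\mathcal B(u)\Big\rangle,$$

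$$\mathcal B(u)=\frac u{(u-u_0)^2+\gamma^2u_0^2},\qquad u_0=\frac\epsilon v\le0.1 .$$

In $R_1$ we use $(\rho-a)/\rho^2\le1/(4a)$ and $h^2\le\max(v,1-w)^2\le1-w$. This gives

$$R_1\le\frac{c\,\ln(1+1/\epsilon)}{4(1-\omega)^2}<0.08.\tag{3.14}$$

We split $R_2$ at $u=0.2$. Above this value $\mathcal B\le20$ and $h\le1$. Furthermore

$$v\Big\langle\frac{1-\rho}{\rho^2}\Big\rangle=\frac1{1-\omega}\Big(1+\frac{a\ln a}{1-a}\Big)<1,$$

because the bracket decreases with $a$, and $a\ge0.1094$. This part of $R_2$ is thus below $20c<0.47$.

For $u\le0.2$ we need the geometry of the $\nu\bar\nu$ rest frame. There the squared sines of half the angles between $q$ and the directions of $\bar n$, $p$ and $-k$ are

$$u,\qquad\frac{\omega Q^2}{1-w},\qquad\frac\omega{1-a},$$

respectively. The spherical triangle inequality gives

$$\sqrt{1-\rho}\le\sqrt{\omega(1-u)}+Q\sqrt{(1-\omega)u},\qquad\sqrt{2p\cdot\bar n}\le Q\sqrt{\omega(1-u)}+\sqrt{(1-\omega)u}.$$

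Both right-hand sides increase with $\omega$ and $u$, since $Q^2(1-\omega)(1-u)>\omega u$ in our range. Setting $\omega=10/37$ and $u=0.2$, we obtain

$$1-\rho\le X=(0.465+0.383\,Q)^2,\qquad2p\cdot\bar n\le Y=(0.465\,Q+0.383)^2 .$$

Also $2q\cdot n\le v$. The functions $Y$ and $\Phi=X/(1-X)^2$ decrease with $v$. On an interval $[v_1,v_2]$, therefore,

$$vh^2\,\frac{1-\rho}{\rho^2}\le v_2\,\Phi(v_1)\,\max\{Y(v_1),v_2\}^2.\tag{3.15}$$

Table 1 shows that this never exceeds 0.71.

| $v_1$ | $v_2$ | $\Phi(v_1)$ | $Y(v_1)$ | bound (3.15) |
|---|---|---|---|---|
| 0.15 | 0.26 | 6.13 | 0.659 | 0.70 |
| 0.26 | 0.40 | 4.65 | 0.614 | 0.71 |
| 0.40 | 0.59 | 3.30 | 0.553 | 0.68 |
| 0.59 | 0.69 | 2.06 | 0.464 | 0.68 |
| 0.69 | 0.76 | 1.58 | 0.413 | 0.70 |
| 0.76 | 0.815 | 1.30 | 0.374 | 0.71 |

*Table 1: Evaluation of (3.15). The last three columns are rounded upwards.*

The remaining integral is

$$\int_0^{0.2}\mathcal B\,du\le\frac\pi\gamma+\ln\frac{0.2}{u_0}<126.3 .$$

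Consequently $R_2\le0.0234\times126.3\times0.71+0.47<2.57$.

By (3.12), $Z$ exchange with a left-handed electron contributes less than $0.02\,(g_L/g_R)^2/3<0.0091$ per flavour. Allowing for maximal interference in the $\nu_e$ channel,

$$v^2b_L\le\big(\sqrt{0.08}+\sqrt{2.57}+\sqrt{0.0091}\big)^2+2\times0.0091<4 .$$

This proves the claim.

For our target beam it follows that

$$v^2b\le\beta=0.95\times0.02+0.05\times4<0.22 .$$

In laboratory variables $da\,dw=V\,dV\,d\sin^2(\theta/2)/y$, and $b\le\beta/V^2$. We also use $\ln(z_+/z_-)\le d/\sqrt{z_+z_-}$. The selected background then satisfies

$$\sigma_B\le\frac{\beta N\Omega\,\sigma_0}{0.81}\ln\frac{z_+}{z_-}\le4.42\ {\rm fb}\times\frac{{\rm TeV}^2}s\,\frac{Nd}{M/\sqrt s}.\tag{3.16}$$

## 4. Results

We say that a luminosity suffices if it gives a local $5\sigma$ excess with probability at least one half. The background expectation is taken as known.

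Let $S=\mathcal L\sigma_S$ and $B=\mathcal L\sigma_B$. The median of a Poisson variable is at least its mean minus $\ln2$ [14]. With probability at least one half, the count therefore reaches $B+D$, where $D=S-0.7$.

By Bernstein's inequality, background alone reaches this count with probability at most $\exp[-D^2/(2B+2D/3)]$. If $S\ge11.5+30.2B/S$, then $D^2\ge30.2\,(B+D/3)$. The probability is then at most $e^{-15.1}$, which is below the $5\sigma$ level of $2.87\times10^{-7}$. Hence

$$\mathcal L_{req}\le\frac{11.5}{\sigma_S}+\frac{30.2\,\sigma_B}{\sigma_S^2}.\tag{4.1}$$

Inserting (3.7) and (3.16) gives our main result, valid throughout (3.1):

$$\boxed{\;\mathcal L_{req}\le\left[\frac{0.15}{(1-z_+)\,d\,K}+\frac{0.0226\,N}{(M/\sqrt s)(1-z_+)^2\,d\,K^2}\right]\frac s{{\rm TeV}^2}\ {\rm fb}^{-1}\;}\tag{4.2}$$

At fixed $\delta$, this bound is largest at $m/M=1/3$. Indeed, $d$ and $1-z_+$ decrease with $\nu$. Also $M/\sqrt s=\sqrt{1-\delta}\,(1+\nu)/2$. From (3.10) and $1-z_+\le1/2$, the logarithmic $\nu$-derivative of $(1+\nu)(1-z_+)^2$ is below $1-4\times0.31<0$.

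At this least favourable mass ratio,

$$d=\tfrac12\sqrt{\delta(3+\delta)},\qquad1-z_+=\tfrac14(1+\delta)-\tfrac12d,\qquad M/\sqrt s=\tfrac34\sqrt{1-\delta}.$$

The quantities $d$ and $K$ increase with $\delta$, while the other two decrease. Taking each at the worse end of an interval in $\delta$, and using (2.5) and (2.6), we obtain Table 2.

| $\delta$ | $(M+m)/\sqrt s$ | $K$ | $d$ | $1-z_+$ | $M/\sqrt s$ | sufficient $\mathcal L$ [fb$^{-1}\times s/$TeV$^2$] |
|---|---|---|---|---|---|---|
| 0.10–0.172 | 0.910–0.949 | 0.125 | 0.2783 | 0.1083 | 0.682 | **230** |
| 0.05–0.10 | 0.949–0.975 | 0.0979 | 0.1952 | 0.1358 | 0.711 | **320** |
| 0.03–0.05 | 0.975–0.985 | 0.0784 | 0.1507 | 0.1648 | 0.731 | **430** |
| 0.02–0.03 | 0.985–0.990 | 0.0636 | 0.1228 | 0.1821 | 0.738 | **630** |
| 0.01–0.02 | 0.990–0.995 | 0.0401 | 0.0867 | 0.1935 | 0.742 | **1900** |

*Table 2: Geometric luminosities sufficient for a $5\sigma$ discovery. Each holds for every $\delta$ in the interval and all masses and energies in (3.1). The four middle columns are evaluated at $m/M=1/3$ and rounded downwards.*

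For a direct comparison, take the neutralino masses of scenarios 1 and 2 of Ref. [1].

- At $\sqrt s=500$ GeV and $m=127$ GeV, the conventional beam cannot produce selectrons above 328 GeV. Here 160 fb$^{-1}$ reaches 367 GeV.
- At $\sqrt s=1$ TeV and $m=250$ GeV, the limit moves from 660 GeV to 739 GeV with 630 fb$^{-1}$. For $M=700$ GeV, (4.2) shows that 130 fb$^{-1}$ is enough.

In both cases the mass range gained over pair production grows by about one half. Bremsstrahlung does not compete: at 1 TeV and $\delta=0.02$ it gives $K\approx\tfrac23\delta\,(\alpha_0/2\pi)\ln(s/m_e^2)\approx5\times10^{-4}$, over a hundred times less.

Little kinematical room remains, since on-shell production requires $\delta>0$. The threshold behaviour of (4.2) is also nearly the best possible. Apart from $K$, which varies only logarithmically for $\delta\gg1/x$, the bound grows as $\delta^{-1/2}$.

To see that this power cannot be lowered, consider any source with at most one photon above threshold per beam electron. Equation (3.5) gives $F_\pm\le1-z$, so the total production cross section is at most $2|G|^2\sigma_0\sqrt\delta/(1-\delta)$. With probability $e^{-S}$ the data contain no signal event at all, so any $5\sigma$ test with power one half needs $S>0.69$. Hence

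$$\mathcal L_{req}\ge\frac{0.69\,(1-\delta)}{2|G|^2\sigma_0\sqrt\delta}.\tag{4.3}$$

Only the power is matched. The constants in (4.2) and (4.3) are far apart.

The derivation of (4.2) does not depend on how the photons are made. For a conventional spectrum ending at $y_{max}$, it applies with $s\to y_{max}s$, provided the cuts are made in the rest frame of the hardest collisions and photons below $0.9\,y_{max}$ are removed. Then $K\propto\delta$ and $\mathcal L_{req}=O(\delta^{-5/2})$. With cuts independent of the masses, $\sigma_B$ stays finite while $\sigma_S\propto\delta^{3/2}$, and the requirement grows as $\delta^{-3}$.

These results hold at lowest order, for an ideal detector and the beam of Section 2. The following effects lie outside the derivation, and the numbers attached to them are estimates.

- **Soft photons.** The cut (2.2) is essential. Photons with $y<0.6$ can bring the $Z$ pole into the selected region. The $e^-\gamma$ design of Ref. [9] has a short conversion distance and a large soft component, and does not satisfy (2.2).
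- **Initial state radiation.** The electron can radiate down to the $Z$ pole. In the leading logarithmic approximation this adds at most about $0.25\,(\alpha_0/\pi)\ln(s/m_e^2)\,v/[(1-\omega)(Q^2-\epsilon_Z)]\lesssim0.12$ to $\beta$. Radiation also lowers the signal, by roughly a quarter at $\delta=0.02$. Together these would raise the luminosities by up to a factor of about three.
- **Selectron width.** For a bino $\Gamma/M\lesssim0.4\%$. This should matter mainly in the last row of Table 2.
- **Other reactions.** Tau decays and higher order processes are omitted. Electromagnetic backgrounds are assumed to be vetoed, which is kinematically possible with coverage down to 19 mrad, since selected electrons have $p_\perp>0.019\sqrt s$.

## 5. Conclusions

The limit $M+m<0.91\sqrt s$ of earlier selectron searches in $e^-\gamma$ collisions comes from the choice of laser, and it can be passed at finite cost. Far above the pair creation threshold, enough right-handed photons survive near the full beam energy. In a forward cone and within the decay energy window, the complete tree level background obeys a simple uniform bound, and it shrinks towards threshold as fast as the signal's phase space.

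Under the stated beam assumptions, counting single electrons discovers a right-handed selectron up to $M+m\approx0.99\sqrt s$ with at most $0.63\ {\rm ab}^{-1}\times s/{\rm TeV}^2$, for all masses and energies in (3.1). The constants are conservative, because the background was everywhere replaced by an upper bound on its maximum. The main open question is how closely a real interaction region can approach the collimated beam assumed here.

## References

1. F. Cuypers, G.J. van Oldenborgh and R. Rückl, *Nucl. Phys.* **B383**, 45 (1992), hep-ph/9205209.
2. D. Choudhury and F. Cuypers, *Nucl. Phys.* **B451**, 16 (1995), hep-ph/9412245.
3. V. Barger, T. Han and J. Kelly, *Phys. Lett.* **B419**, 233 (1998), hep-ph/9709366, Eqs. (4) and (5).
4. F. Bechtel et al., *Studies for a Photon Collider at the ILC*, physics/0601204.
5. I.F. Ginzburg, G.L. Kotkin, V.G. Serbo and V.I. Telnov, *Nucl. Instr. Meth.* **205**, 47 (1983); with S.L. Panfil, *ibid.* **219**, 5 (1984).
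6. A. Datta, A. Djouadi and M. Mühlleitner, hep-ph/0204354.
7. V.I. Telnov, hep-ex/9805002.
8. I.F. Ginzburg and G.L. Kotkin, *High Energy Photon Collider*, arXiv:1910.13961, Eqs. (6)–(11) and (16).
9. T. Barklow et al., *XCC: An X-ray FEL-based γγ Collider Higgs Factory*, arXiv:2203.08484.
10. S.S. Bulanov et al., arXiv:2608.25137; S. Chigusa et al., arXiv:2611.07056.
11. F.A. Berends, G.J.H. Burgers, C. Mana, M. Martinez and W.L. van Neerven, *Nucl. Phys.* **B301**, 583 (1988); see also *Analytic reduction of transition amplitudes in radiative electroweak processes*, hep-ph/9804278.
12. F.A. Berends and R. Kleiss, *Z. Phys.* **C27**, 365 (1985).
13. K.O. Mikaelian, M.A. Samuel and D. Sahdev, *Phys. Rev. Lett.* **43**, 746 (1979).
14. K.P. Choi, *Proc. Amer. Math. Soc.* **121**, 245 (1994).
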